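\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{On the Stability of Random Multiple Access with Immediate First Transmission and Any Number of Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ buffered nodes that harvest energy and share a collision channel by slotted ALOHA. It has long been conjectured that the stability region of ALOHA equals its saturated throughput region. The published proofs require two nodes, a limit of many nodes, or one particular law of correlated arrivals. We prove the equality for every $N$ and for independent sources when first transmissions are immediate. That is, a node transmits in every slot in which it receives new data, and otherwise retransmits from its backlog with some probability. The result allows all arrival rates, batch arrivals, packet trains of arbitrary length distribution, erasures, and retransmission probabilities that increase with the backlog. With unlimited energy and no erasures, the region is the Massey--Mathys capacity region. With harvested energy, we obtain the exact region of rates that can be carried without recurring battery outages. The conjecture for delayed first transmission is not settled here. Finally, we show that finite batteries can stabilize rates that unlimited energy cannot. This disproves the finite-battery characterization of Jeon and Ephremides.
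\end{abstract}

\begin{IEEEkeywords}
Random access, stability, interacting queues, stochastic energy harvesting, correlation inequalities
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{} node that harvests its own energy can operate indefinitely, so it is natural to ask how much traffic a network of such nodes can carry in the long run. Jeon and Ephremides \cite{jeon} studied this question for two nodes that use slotted ALOHA \cite{abramson}. With infinite batteries, they found that the stability region consists of the throughputs of two permanently backlogged nodes whose transmission probabilities do not exceed their harvesting rates. They left larger networks open.

The obstacle is already present with unlimited energy. A node interferes only when it has something to send, so each service rate depends on the joint law of the other queues. Tsybakov and Mikhailov \cite{tsybakov} solved the two-node and the symmetric cases. Bounds for more nodes were given in \cite{rao,wluo}. Szpankowski \cite{szpankowski} found an exact condition, but it involves joint queue statistics that are unknown in general. It has been conjectured \cite{rao,jluo} that, once the transmission probabilities are optimized, the stability region is the set of rates satisfying
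\begin{equation}\label{eq:MM}
\lambda_i\le x_i\prod_{j\ne i}(1-x_j),\qquad i=1,\dots,N,
\end{equation}
for some $\bs x\in[0,1]^N$. This set is also the capacity region of the collision channel without feedback \cite{massey}. Anantharam \cite{anantharam} proved the conjecture when a geometric number of packets arrives in each slot and is divided at random among the nodes, which makes the sources dependent. Luo and Ephremides \cite{jluo} derived it from a further conjecture, and Bordenave, McDonald and Prouti\`ere \cite{bordenave} proved it in the limit $N\to\infty$. The history is reviewed in \cite{xie}.

In these works a new packet waits for a coin toss, just as a packet that has collided does. We call this \emph{delayed first transmission}. In ALOHA as originally conceived, a new packet is sent at once and only retransmissions are randomized \cite{abramson,kleinrock}. We study the buffered system with this rule of \emph{immediate first transmission}, applied to every arrival whether or not the node has a backlog. For this system we determine the stability region for every number of nodes. It is \eqref{eq:MM} when energy is unlimited, and outage-free operation on harvested energy adds the constraint that $x_i$ be at most the harvesting rate of node $i$. The sources are independent and may be bursty in time, and only their mean rates enter the answer. To our knowledge, no exact region valid for all $N$ and all rates has been published for buffered ALOHA with independent sources under either rule.

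The method goes back to Anantharam \cite{anantharam}, who applied the correlation inequality of Harris \cite{harris} to a conditioned stationary law. Harris's inequality requires that no transition lengthen one queue and shorten another. With delayed first transmission this fails, because a packet can leave one node while another arrives silently elsewhere. The special arrival law of \cite{anantharam} avoids the difficulty. Our observation is that immediate first transmission removes it for a wide class of sources: an arrival occupies the channel, so no queue can shrink while new data is arriving anywhere. A whole period of overlapping bursts then acts as a single upward transition.

Two limitations should be stated at the outset. We do not prove the conjecture for delayed first transmission. Also, when energy is limited, our converse does not cover operation in which batteries keep running empty. For finite batteries we show that such operation can lead outside \eqref{eq:MM}, under both rules and with only two nodes.

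Section \ref{sec:model} describes the model and Section \ref{sec:main} states the main result, which is proved in Section \ref{sec:analysis}. Section \ref{sec:finite} treats finite batteries, and Section \ref{sec:conclusion} concludes. The form of Harris's inequality that we need is proved in the Appendix.

\section{System Model}\label{sec:model}

\subsection{General Description of the Model}

There are $N\ge2$ nodes and one receiver. At the start of slot $n\ge0$, node $i$ has a backlog of $Q_i(n)$ packets and $B_i(n)$ units of energy. Both stores are unbounded until Section \ref{sec:finite}, and their initial contents are deterministic. The node receives $A_i(n)$ new packets, which are available in the same slot. It harvests $H_i(n)$ units, where the $H_i(n)$ are i.i.d.\ Bernoulli with mean $\delta_i\in(0,1]$. A transmission carries one packet and uses one unit.

A \emph{policy} assigns to each node a nondecreasing function $p_i:\mathbb Z_+\to[0,1]$ with $p_i(0)=0<p_i(1)$. The value $p_i(k)$ is the retransmission probability at backlog $k$. The policy is \emph{constant} if each $p_i(k)$ takes one value, also written $p_i$, for all $k\ge1$. With $U_i(n)$ i.i.d.\ uniform on $(0,1)$, the indicator that node $i$ transmits is
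\begin{equation}\label{eq:X}
X_i(n)=1\{B_i(n)>0\}\cdot1\{A_i(n)>0\ \text{ or }\ U_i(n)<p_i(Q_i(n))\}.
\end{equation}
Simultaneous transmissions all fail, and a lone transmission by node $i$ is received with probability $q_i\in(0,1]$. The success indicator is therefore
\[
\mu_i(n)=C_i(n)X_i(n)\prod_{j\ne i}(1-X_j(n)),
\]
where the $C_i(n)$ are i.i.d.\ Bernoulli with mean $q_i$. The state evolves by
\begin{equation}\label{eq:dyn}
Q_i(n+1)=Q_i(n)+A_i(n)-\mu_i(n),\qquad B_i(n+1)=B_i(n)-X_i(n)+H_i(n).
\end{equation}
The $4N$ sequences $A_i,H_i,U_i,C_i$ are mutually independent. We write $\preceq$ for the componentwise order, and we call a function or map \emph{increasing} if it preserves that order.

\subsection{Traffic Sources}

The sequence $A_i(0),A_i(1),\dots$ is a concatenation of i.i.d.\ blocks. A block is either a single slot without arrivals, or a \emph{train} of finitely many consecutive slots with at least one arrival in each. Both kinds have positive probability, and the number of packets in a block has finite mean. Nothing else is assumed. Let $\lambda_i>0$ be the long-run number of arrivals per slot, and let $\alpha_i\in(0,1)$ be the long-run fraction of slots with $A_i(n)>0$. Clearly $\alpha_i\le\lambda_i$.

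Trains of length one give i.i.d.\ arrivals, such as Bernoulli or Poisson arrivals. Trains of geometric length give the positively correlated Markov on--off sources. Train lengths may also have infinite variance.

The instants at which all nodes begin a block divide time into i.i.d.\ \emph{cycles}. By the renewal theorem, the probability that a given node begins a block at time $n$ has a positive limit. By independence the same is true of a cycle. Cycles therefore have finite mean length, and they begin with some long-run frequency $\beta>0$. In the same way, the slots in which exactly the nodes of a set $S$ have arrivals have long-run frequency
\begin{equation}\label{eq:freq}
\prod_{i\in S}\alpha_i\prod_{i\notin S}(1-\alpha_i).
\end{equation}
A slot with no arrival at any node is a cycle by itself, which we call \emph{quiet}. Every other cycle is called \emph{busy}, and each of its slots has an arrival at some node. Let $\rho\in(0,1)$ be the probability that a cycle is quiet.

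\subsection{Stability Criteria}

We call queue $i$ \emph{stable} if it is bounded in probability, that is,
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\Pr[Q_i(n)<M]=1.
\]
This is the substability of \cite{szpankowski}, and it holds whenever a proper limiting distribution exists. A policy \emph{sustains} the traffic if all queues are stable and, almost surely, each battery is empty in only finitely many slots. The battery condition is automatic when $\bs\delta=\bs1$, which is the case of unlimited energy.

Fix, for each $\bs\lambda\in(0,1)^N$, any sources of the above kind with these rates. The stability region $\mathfrak S(\bs\delta)$ is the closure of the set of $\bs\lambda$ that some policy sustains.

We use Loynes' theorem \cite{loynes} in the following form. If $\xi(n)$ is stationary and ergodic with negative mean, then the sequence defined by $W(0)=0$ and $W(n+1)=(W(n)+\xi(n))^+$ is bounded in probability.

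\section{Main Result}\label{sec:main}

Define the saturated throughput region
\[
\Lambda(\bs\delta)=\Big\{\bs\lambda\succeq\bs0:\ \text{for some }\bs0\preceq\bs x\preceq\bs\delta,\ \ \lambda_i\le q_ix_i\prod_{j\ne i}(1-x_j)\ \text{ for all }i\Big\}.
\]

\begin{theorem}\label{thm:main}
For every $N\ge2$ and all sources as in Section \ref{sec:model}:
\begin{enumerate}
\item[(i)] if $\bs\lambda$ is in the interior of $\Lambda(\bs\delta)$, a constant policy sustains the traffic from every initial state;
\item[(ii)] if some policy sustains the traffic from some initial state, then $\bs\lambda\in\Lambda(\bs\delta)$.
\end{enumerate}
Consequently $\mathfrak S(\bs\delta)=\Lambda(\bs\delta)$.
\end{theorem}

The proof occupies Section \ref{section:dummy}\label{section:dummy0}.

\begin{corollary}\label{cor:MM}
With unlimited energy and no erasures, the stability region of slotted ALOHA with immediate first transmission is the region \eqref{eq:MM}, for every $N$.
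\end{corollary}

This is the case $\bs\delta=\bs q=\bs1$. For this protocol, then, the stability region, the saturated throughput region and the capacity region of \cite{massey} coincide. For $N=2$ and general $\bs\delta$, the set $\Lambda(\bs\delta)$ is the region obtained in \cite{jeon} for a channel without multipacket reception.

\begin{corollary}\label{cor:test}
Let all $\lambda_i>0$ and put $\ell_i=\lambda_i/q_i$. Then $\bs\lambda\in\mathfrak S(\bs\delta)$ if and only if some $t>0$ satisfies
\[
\prod_{i}(1+\ell_it)\le t\qquad\text{and}\qquad\frac{\ell_it}{1+\ell_it}\le\delta_i\ \text{ for all }i.
\]
If $q_i=q$ and $\delta_i=\delta$ for all $i$, the largest common rate in $\mathfrak S(\bs\delta)$ is $qx(1-x)^{N-1}$ with $x=\min(\delta,1/N)$.
\end{corollary}

To see this, take $t=1/\prod_j(1-x_j)$ in one direction and $x_i=\ell_it/(1+\ell_it)$ in the other. Equal $\ell_i$ give equal $x_i$, which yields the last statement. For $\bs\delta=\bs1$, a test of this kind for membership in \eqref{eq:MM} appears in \cite{xie}.

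\begin{corollary}\label{cor:fixed}
If a given policy sustains the traffic, then $\bs\lambda\in\Lambda(\bs\delta')$, where
\[
\delta_i'=\min\Big(\delta_i,\ \alpha_i+(1-\alpha_i)\sup_kp_i(k)\Big).
\]
\end{corollary}

This is proved together with the theorem. It shows that treating the queues as independent, as in the approximation of \cite{bordenave}, gives a rigorous outer bound for our system at every finite $N$ and every fixed policy.

\section{Stability Analysis}\label{sec:analysis}\label{section:dummy}

The sufficient condition follows from a comparison with saturated nodes. The necessary condition is the substantial part. It rests on a correlation inequality for the stationary backlog, whose law we never compute.

\subsection{Sufficient Condition}

\begin{lemma}\label{lem:suff}
Suppose that $0<x_i<\delta_i$ and $\lambda_i<q_ix_i\prod_{j\ne i}(1-x_j)$ for all $i$. Then the constant policy $p_i=(x_i-\alpha_i)/(1-\alpha_i)$ sustains the traffic from every initial state.
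\end{lemma}

\begin{IEEEproof}
Since $\alpha_i\le\lambda_i<x_i<1$, we have $0<p_i<1$. Put
\[
Z_i(n)=1\{A_i(n)>0\ \text{ or }\ U_i(n)<p_i\},\qquad S_i(n)=C_i(n)Z_i(n)\prod_{j\ne i}(1-Z_j(n)).
\]
By \eqref{eq:freq}, these have long-run averages $x_i$ and $q_ix_i\prod_{j\ne i}(1-x_j)$. As $X_i\le Z_i$ and $x_i<\delta_i$, every battery level tends to infinity almost surely. Hence no battery is empty from some finite random time $\tau$ on.

If $n\ge\tau$, $S_i(n)=1$ and $Q_i(n)+A_i(n)>0$, then node $i$ transmits alone and is received. So for $n\ge\tau$,
\[
Q_i(n+1)\le(Q_i(n)+A_i(n)-S_i(n))^+.
\]
By induction, $Q_i(n)\le Q_i(\tau)+W_i(n)$ for $n\ge\tau$, where $W_i$ is the recursion in Loynes' theorem with $\xi=A_i-S_i$. The sequence $\xi$ regenerates at the cycles, which have finite mean length. It is thus a stationary ergodic sequence conditioned on an event of positive probability, namely that a cycle begins at time $0$. The stationary mean is negative. Therefore $W_i$, and with it $Q_i$, is bounded in probability.
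\end{IEEEproof}

\subsection{Necessary Condition}

The \emph{free system} is obtained by deleting the factor $1\{B_i(n)>0\}$ from \eqref{eq:X}. Its backlog vectors at the starts of successive cycles form a Markov chain $\bs Y(m)$ on $\mathbb Z_+^N$.

\begin{lemma}\label{lem:mono}
Fix the values of $A_i,U_i,C_i$ in a slot, for all $i$. In the free system, the backlog vector after the slot is an increasing function of the backlog vector before it. If some node has an arrival in the slot, no backlog decreases.
\end{lemma}

\begin{IEEEproof}
Compare backlogs $\bs k\preceq\bs k'$. Since each $p_j$ is nondecreasing, $X_j\le X_j'$ for all $j$. If $k_i<k_i'$, the order in coordinate $i$ is preserved because at most one packet leaves. If $k_i=k_i'$, then $X_i=X_i'$, so $\mu_i\ge\mu_i'$ and the order is again preserved.

If $A_j\ge1$, then node $j$ transmits. Hence $\mu_i=0$ for $i\ne j$, and $A_j-\mu_j\ge0$.
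\end{IEEEproof}

A busy cycle therefore acts on the backlog by a random increasing map $T$ with $T\bs k\succeq\bs k$. This map is independent of the backlog at the start of the cycle. Write
\[
r_i(\bs k)=1-p_i(k_i),
\]
and let $\bs e_i$ be the $i$th unit vector. The transition operator $P$ of $\bs Y$ satisfies
\begin{equation}\label{eq:P}
(Pf-f)(\bs k)=\rho\sum_iq_i(1-r_i)\prod_{j\ne i}r_j\,\big[f(\bs k-\bs e_i)-f(\bs k)\big]+(1-\rho)\,E\big[f(T\bs k)-f(\bs k)\big].
\end{equation}

\begin{lemma}\label{lem:free}
Suppose that a policy sustains the traffic from some initial state. Then $\bs Y$ can reach $\bs0$ from every state through quiet cycles, and it has a unique stationary law $\pi$. In the free system started from $\pi$, node $i$ succeeds with long-run frequency $\lambda_i$ and transmits with a long-run frequency $y_i\le\delta_i$.
\end{lemma}

\begin{IEEEproof}
Let $\tau_m$ be the start of cycle $m$. For some $m_0$ and $\bs k$, the event
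\[
G=\{\bs Q(\tau_{m_0})=\bs k,\text{ and no battery is empty from time }\tau_{m_0}\text{ on}\}
\]
has positive probability. Start the free system from $\bs k$ at time $\tau_{m_0}$, and drive it by the same random variables as the original system. The two agree on $G$.

Choose $M$ such that $\Pr[\max_iQ_i(n)\ge M]\le\beta\Pr[G]/2$ for all large $n$. Let $F_n$ be the fraction of the first $n$ slots at which a cycle begins and all backlogs are below $M$. Cycles begin with frequency $\beta$ almost surely, so
\[
\liminf_nE[1_GF_n]\ge\beta\Pr[G]/2.
\]
Hence, with positive probability, $G$ occurs and $\limsup_nF_n>0$. On this event $\bs Y$ visits one of finitely many states with positive upper frequency. Transient and null recurrent states are almost surely visited with frequency zero. So with positive probability, $G$ occurs and $\bs Y$ enters a positive recurrent class.

At most one of the functions $p_i$ can take the value $1$. Suppose that two did. A cycle in which both of these nodes have an arrival in the first slot raises both backlogs. From any state, enough such cycles lead to a strictly larger state in which both nodes transmit forever and no packet ever leaves. No state would then be recurrent.

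It follows that, from any state, quiet cycles can empty the queues one at a time, beginning with the node whose $p_i$ takes the value $1$ if there is one. Thus there is only one recurrent class, it contains $\bs0$, and $\pi$ is unique.

On this class, the ergodic theorem gives deterministic long-run frequencies of successes and of transmissions. The backlog returns to $\bs0$ infinitely often, so the success frequency of node $i$ is $\lambda_i$. With positive probability the original system has the same transmission frequency $y_i$. Since $B_i(n)\ge0$, equation \eqref{eq:dyn} forces $y_i\le\delta_i$.
\end{IEEEproof}

The next lemma is the heart of the proof. Define
\[
\theta=E_\pi\Big[\prod_jr_j\Big],\qquad\theta_i=E_\pi\Big[\prod_{j\ne i}r_j\Big].
\]
In a quiet cycle, $\theta$ is the probability that nobody transmits, and $\theta_i$ is the probability that nobody other than node $i$ does. Note that $\theta_i\ge\theta\ge\pi(\bs0)>0$.

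\begin{lemma}\label{lem:corr}
Under the hypothesis of Lemma \ref{lem:free},
\begin{equation}\label{eq:corr}
\prod_{i=1}^N\theta_i\le\theta^{N-1},\qquad\text{and}\qquad\theta_i\,E_\pi[r_i]\le\theta\ \text{ for all }i.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $K\ge1$, let $T_K\bs k$ be the vector with coordinates $\min((T\bs k)_i,K)$. Replacing $T$ by $T_K$ in \eqref{eq:P} defines a chain $P_K$ on $\{0,\dots,K\}^N$. It can reach $\bs0$ from every state, so it has a unique stationary law $\pi_K$. We first prove \eqref{eq:corr} with $\pi_K$ in place of $\pi$.

Suppose to begin with that $p_i(k)<1$ for all $i$ and $k$. Put $w_i=1/r_i$ and $w=\prod_iw_i$. These functions are positive and increasing, and $w_i$ depends only on $k_i$. Let
\[
\nu(\bs k)=\frac{\pi_K(\bs k)}{\theta\,w(\bs k)}.
\]
This is the law of the backlog conditioned on a slot in which nobody transmits. Since $\pi_K$ is stationary for $P_K$, the law $\nu$ is stationary for the continuous-time chain with generator $Lf=w\cdot(P_Kf-f)$. By \eqref{eq:P},
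\begin{equation}\label{eq:L}
Lf(\bs k)=\sum_i\rho q_i(w_i-1)\big[f(\bs k-\bs e_i)-f(\bs k)\big]+(1-\rho)\,w(\bs k)\,E\big[f(T_K\bs k)-f(\bs k)\big].
\end{equation}
In this chain each queue shrinks at a rate that depends only on its own length. All the interference has moved into the upward transitions, whose rate increases with the state. Lemma \ref{lem:harris} in the Appendix applies to such generators, and it gives $E_\nu[fg]\ge E_\nu[f]E_\nu[g]$ for all increasing $f$ and $g$. Products of the $w_i$ are increasing, so
\[
E_\nu[w]\ge\prod_iE_\nu[w_i],\qquad E_\nu[w]\ge E_\nu[w_i]\,E_\nu\Big[\prod_{j\ne i}w_j\Big].
\]
By the definition of $\nu$,
\[
E_\nu[w]=\frac1\theta,\qquad E_\nu[w_i]=\frac{\theta_i}\theta,\qquad E_\nu\Big[\prod_{j\ne i}w_j\Big]=\frac{E_{\pi_K}[r_i]}\theta.
\]
Substituting these values gives \eqref{eq:corr} for $\pi_K$.

If some $p_i$ takes the value $1$, apply the above to the policy $((1-\epsilon)p_j)_{j\le N}$ and let $\epsilon\to0$. The finite transition matrices converge to $P_K$. Because $\pi_K$ is unique, their stationary laws converge to $\pi_K$, and \eqref{eq:corr} passes to the limit.

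It remains to let $K\to\infty$. By Lemma \ref{lem:mono}, the truncated chain stays below $\bs Y$ when both start from $\bs0$ and use the same random variables. Both chains can remain at $\bs0$ for a step, so they converge in law, and $\pi_K$ is stochastically smaller than $\pi$. The family $(\pi_K)$ is therefore tight. Only finitely many states lead to a given state $\bs k$ in one cycle, and for large $K$ the corresponding entries of $P_K$ and $P$ agree. Every limit point of $(\pi_K)$ is thus stationary for $P$, so it equals $\pi$. The quantities in \eqref{eq:corr} are expectations of bounded functions, and the inequalities follow for $\pi$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

If $\bs\lambda$ is in the interior of $\Lambda(\bs\delta)$, some $\bs x\preceq\bs\delta$ satisfies all the rate inequalities strictly. They remain strict when each $x_i$ is lowered slightly. Lemma \ref{lem:suff} then gives (i).

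For (ii), consider the free system started from $\pi$, and define $x_i\in[0,1)$ by
\begin{equation}\label{eq:x}
1-x_i=(1-\alpha_i)\frac\theta{\theta_i}.
\end{equation}
We show that this $\bs x$ meets both requirements in the definition of $\Lambda(\bs\delta)$.

Condition on all the arrivals of a cycle. The backlog at the start of the cycle still has law $\pi$. By Lemma \ref{lem:mono}, the backlog at the start of any slot of the cycle is at least as large. The functions $r_j$ are nonincreasing. So for any set $S$ of nodes that have no arrival in that slot,
\begin{equation}\label{eq:silent}
\Pr[\text{all nodes of }S\text{ are silent in the slot}\mid\text{arrivals of the cycle}]\le E_\pi\Big[\prod_{j\in S}r_j\Big].
\end{equation}
A long-run frequency equals $\beta$ times the corresponding expected count per cycle. We may therefore sum \eqref{eq:silent} over the slots of a cycle and apply \eqref{eq:freq}.

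Consider the energy first. Node $i$ can be silent only in slots where it has no arrival, and these have frequency $1-\alpha_i$. By \eqref{eq:silent} and the second inequality of \eqref{eq:corr},
\[
1-y_i\le(1-\alpha_i)E_\pi[r_i]\le(1-\alpha_i)\frac\theta{\theta_i}=1-x_i.
\]
Thus $x_i\le y_i\le\delta_i$.

Now consider the throughput, and put $a_i=\prod_{j\ne i}(1-\alpha_j)$. Node $i$ can succeed in two kinds of slots. Quiet slots have frequency $(1-\alpha_i)a_i$, and in them it succeeds with probability $q_i(\theta_i-\theta)$. Slots in which only node $i$ has an arrival have frequency $\alpha_ia_i$, and by \eqref{eq:silent} it succeeds in them with probability at most $q_i\theta_i$. By Lemma \ref{lem:free} and \eqref{eq:x},
\[
\lambda_i\le q_ia_i\big[(1-\alpha_i)(\theta_i-\theta)+\alpha_i\theta_i\big]=q_ia_i\big[\theta_i-(1-\alpha_i)\theta\big]=q_ix_i\,a_i\theta_i.
\]
The first inequality of \eqref{eq:corr} gives
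\[
a_i\theta_i\le a_i\,\frac{\theta^{N-1}}{\prod_{j\ne i}\theta_j}=\prod_{j\ne i}(1-x_j).
\]
Hence $\lambda_i\le q_ix_i\prod_{j\ne i}(1-x_j)$, which proves (ii).

The set $\Lambda(\bs\delta)$ is compact. It is the closure of its interior, because every admissible $\bs x$ is a limit of vectors with $0<x_i<\delta_i$, and these give positive throughput to all nodes. So (i) and (ii) imply $\mathfrak S(\bs\delta)=\Lambda(\bs\delta)$.

Finally, $\theta\ge(1-\sup_kp_i(k))\,\theta_i$. By \eqref{eq:x}, $x_i\le\alpha_i+(1-\alpha_i)\sup_kp_i(k)$, which proves Corollary \ref{cor:fixed}. \hfill$\blacksquare$

\section{The Impact of Finite Capacity Batteries}\label{sec:finite}

Suppose now that battery $i$ holds at most $c_i$ units, so that
\[
B_i(n+1)=\min\big(B_i(n)-X_i(n)+H_i(n),\,c_i\big).
\]
Outages now recur in general, and we ask only that the queues be stable. We also allow delayed first transmission, which is the protocol of \cite{jeon}. Under that rule node $i$ transmits with probability $p_i$ if $Q_i(n)>0$ and $B_i(n)>0$, and is silent otherwise.

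Take two nodes, Bernoulli arrivals and $q_1=q_2=1$. With unlimited energy, stability requires
\begin{equation}\label{eq:sqrt}
\sqrt{\lambda_1}+\sqrt{\lambda_2}\le1
\end{equation}
under either rule. For delayed first transmission this is classical \cite{tsybakov,rao}. For immediate first transmission it follows from Corollary \ref{cor:MM} and the Cauchy--Schwarz inequality. The theorem and the corollary of \cite[Section V]{jeon} assert that finite batteries give a smaller region. This is not so.

\begin{theorem}\label{thm:finite}
Let $c_1=c_2=1$, $\delta_2=2/3$, $\lambda_1=8/35$ and $0<\lambda_2<2/7$. For every $\delta_1\le1$ close enough to $1$, and under either first transmission rule, there are constant transmission probabilities for which both queues have proper limiting distributions. In particular $\bs\lambda=(8/35,\,7/25)$ is stable, although $\sqrt{\lambda_1}+\sqrt{\lambda_2}>1.007$.
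\end{theorem}

\begin{IEEEproof}
Set $p_1=1$. Choose $p_2$ so that node 2 transmits with probability $2/3$ when $Q_2>0$ and $B_2=1$. That is, $p_2=2/3$ under the delayed rule, and $\lambda_2+(1-\lambda_2)p_2=2/3$ under the immediate rule. When $Q_2=0$ and $B_2=1$, node 2 transmits with probability $0$ or $\lambda_2$, respectively.

Let $k$ be the number of packets available to node 1 in the slot. It is $Q_1$ under the delayed rule and $Q_1+A_1$ under the immediate rule. In both cases node 1 transmits exactly when $k\ge1$ and $B_1=1$. The next value of $k$ is $k-\mu_1$ plus an independent Bernoulli variable with mean $\lambda_1$. Writing $b=B_2$, we obtain a Markov chain $(k,b,Q_2,B_1)$. Define
\[
V=Q_2+h+g,\qquad h=\frac{20k+15b}{19},\qquad g=\frac{200}{2527}\,z^kv_b,
\]
where $z=27/160$, $v_0=16$ and $v_1=-3$. Let $\Delta$ denote the expected change in one slot, and assume for now that $B_1=1$.

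Suppose that $k\ge1$. Node 2 cannot succeed, so $\Delta Q_2=\lambda_2$. If $b=0$, then
\[
\Delta h=\frac{20(\lambda_1-1)+10}{19}=-\frac27.
\]
If $b=1$ and node 2 transmits with probability $a\le2/3$, then
\[
\Delta h=\frac{20(\lambda_1-1+a)-5a}{19}\le-\frac27,
\]
with equality when $a=2/3$.

To compute $\Delta g$, put $\gamma=1-\lambda_1+\lambda_1z=81/100$, so that $\gamma/z=24/5$. If battery 2 is empty or is used in the slot, the next value of $v_b$ has mean $\bar v=(v_0+2v_1)/3=10/3$. The identities
\[
\frac\gamma z\,\bar v=v_0,\qquad\frac13\cdot\frac\gamma z\,v_1+\frac23\,\gamma\bar v=v_1
\]
show that $\Delta g=0$ when $k\ge1$ and $Q_2\ge1$. When $k=0$, the factor $\gamma/z$ is replaced by $\gamma$, and the two left-hand sides become $2.7$ and $0.99$. For $Q_2\ge1$ we thus obtain the following values.
\[
\begin{array}{l|ccc}
 & \Delta Q_2 & \Delta h & \Delta g\\ \hline
k\ge1 & \lambda_2 & -2/7 & 0\\
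k=0,\ b=0 & \lambda_2 & -2/7+20/19 & -20/19\\
k=0,\ b=1 & \lambda_2-2/3 & -2/7+20/57 & 6/19
\end{array}
\]
Each row sums to $-\epsilon$, where $\epsilon=2/7-\lambda_2>0$. For $Q_2=0$ and $k\ge1$ we have $\Delta V\le-\epsilon+O(z^k)$. Hence $\Delta V\le-\epsilon/2$ at all but finitely many states with $B_1=1$.

The increments of $V$ are bounded by a constant $D$ that does not depend on $\delta_1$. Let $V'=V+(2D+2)(1-B_1)$ and take $\delta_1\ge1/2$. If $B_1=0$, then $\Delta V'\le-1$. If $B_1=1$, then $\Delta V'\le\Delta V+(2D+2)(1-\delta_1)$. For $\delta_1$ close to $1$ we therefore have $\Delta V'\le-\epsilon/4$ outside a finite set.

The function $V'$ is bounded below and has bounded increments. By Foster's criterion, the chain reaches that finite set from every state, and returns to it, in finite expected time. The state $(0,1,0,1)$ can be reached from every state and can be held for one slot. The chain consequently converges to a unique stationary law.
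\end{IEEEproof}

The gain comes from the memory of the battery. When backlogged, node 2 transmits in half of the slots, but in the slot after a transmission it does so only with probability $4/9$. That is exactly when node 1 repeats a collided packet. The argument in \cite[Section V]{jeon} uses only the stationary probability that the battery is non-empty, and so it misses this effect.

\section{Concluding Remarks}\label{sec:conclusion}

We determined the stability region of slotted ALOHA with immediate first transmission for any number of independent bursty sources, with unlimited energy or with outage-free use of harvested energy. It equals the saturated throughput region, and it depends on the sources only through their rates. We also showed that a finite battery can enlarge the region, because it spaces out the transmissions of its node.

We have not treated recurring outages with infinite batteries, where the monotonicity of Lemma \ref{lem:mono} is lost. Nor have we treated delayed first transmission for general $N$. There, with i.i.d.\ arrivals, the first inequality of \eqref{eq:corr} would again imply the conjecture, but a single slot can move two queues in opposite directions and Harris's inequality no longer applies.

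\appendices

\section{On the Correlation Inequality}

The following is a special case of the theorem of Harris \cite{harris}. We include the standard proof, together with the check that our generator is monotone.

\begin{lemma}\label{lem:harris}
On $\{0,\dots,K\}^N$, consider the generator
\[
Lf(\bs k)=\sum_{i=1}^Nd_i(k_i)\big[f(\bs k-\bs e_i)-f(\bs k)\big]+u(\bs k)\,E\big[f(T\bs k)-f(\bs k)\big].
\]
Here $d_i\ge0$ with $d_i(0)=0$, the function $u\ge0$ is increasing, and $T$ is a random increasing map of the state space into itself with $T\bs k\succeq\bs k$. Suppose that $\bs0$ can be reached from every state. Then the stationary law $\nu$ satisfies $E_\nu[fg]\ge E_\nu[f]E_\nu[g]$ for all increasing $f$ and $g$.
\end{lemma}

\begin{IEEEproof}
Write $L=L_0+L_1+\dots+L_N$, where $L_0$ is the term containing $u$. Let $f$ be increasing, let $\bs k\preceq\bs k'$, and take $\epsilon>0$ so small that $\epsilon u\le1$ and $\epsilon d_i\le1$. Then
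\begin{align*}
(f+\epsilon L_0f)(\bs k)&=(1-\epsilon u(\bs k))f(\bs k)+\epsilon u(\bs k)E[f(T\bs k)]\\
&\le(1-\epsilon u(\bs k))f(\bs k')+\epsilon u(\bs k)E[f(T\bs k')]\ \le\ (f+\epsilon L_0f)(\bs k'),
\end{align*}
where the last step uses $u(\bs k)\le u(\bs k')$ and $T\bs k'\succeq\bs k'$.

For $i\ge1$, the value $(f+\epsilon L_if)(\bs k)$ is a convex combination of $f(\bs k)$ and $f(\bs k-\bs e_i)$. If $k_i=k_i'$, the weights at $\bs k$ and $\bs k'$ are the same, so the two values are ordered. If $k_i<k_i'$, the value at $\bs k$ is at most $f(\bs k)\le f(\bs k'-\bs e_i)$, which is at most the value at $\bs k'$.

Each operator $I+\epsilon L_i$ therefore preserves increasing functions. So does their average $I+\epsilon L/(N+1)$, and so does $P_t=e^{tL}=\lim_n(I+tL/n)^n$.

For increasing $f$ and $g$,
\[
\Gamma(f,g)(\bs k):=\big(L(fg)-fLg-gLf\big)(\bs k)=\sum_{\bs k'\ne\bs k}L(\bs k,\bs k')\,[f(\bs k')-f(\bs k)]\,[g(\bs k')-g(\bs k)]\ge0,
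\]
because every transition joins two comparable states. Hence
\[
P_t(fg)-P_tf\cdot P_tg=\int_0^t\frac{d}{ds}P_s\big(P_{t-s}f\cdot P_{t-s}g\big)\,ds=\int_0^tP_s\Gamma(P_{t-s}f,P_{t-s}g)\,ds\ge0.
\]
The chain is finite and has one recurrent class, so $P_tf\to E_\nu[f]$ for every $f$. Letting $t\to\infty$ completes the proof.
\end{IEEEproof}

\end{document}
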